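\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\mc}{\mathcal{M}_c}
\newcommand{\dt}{\partial_t}
\newcommand{\ls}{\lesssim}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Viscous non-resistive MHD internal waves]{A resolvent proof of the sharp stability criterion for viscous non-resistive MHD internal waves}
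\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two viscous, incompressible, perfectly conducting fluids in a horizontally infinite slab, with the heavier one on top, in a uniform magnetic field $\bar B$. Y.~J.~Wang proved that the flat equilibrium is nonlinearly stable when $|\bar B_3|$ exceeds an explicit threshold and nonlinearly unstable below it. We give a short proof of both statements, with the same data, norms, decay rate and escape time. It rests on one resolvent estimate for an ordinary differential system in the vertical variable. The contraction principle then produces the stable solutions, starting from $t=0$, and the unstable ones, starting from $t=-\infty$. Existence and uniqueness are part of the argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eulerian formulation}
Two immiscible fluids fill the slab $\Omega=\R^2\times(-m,\ell)$, where $m,\ell>0$. Their densities $\rho_\pm$ and viscosities $\mu_\pm$ are positive constants. The sign $+$ refers to the upper fluid, and $\rho_+>\rho_-$. In each fluid the velocity $v$, the pressure $P$ and the magnetic field $B$ satisfy
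\[
\rho(\dt v+v\cdot\nabla v)+\dv\mathbb T=-g\rho e_3,\qquad \dt B+v\cdot\nabla B=B\cdot\nabla v,\qquad \dv v=\dv B=0,
\]
where $g>0$, $\mathbb T=(P+\frac12|B|^2)I-\mu\DD v-B\otimes B$ and $\DD v=\nabla v+\nabla v^T$. The velocity vanishes on the two walls. The interface moves with the fluids, and the velocity and the normal stress are continuous across it. The question is whether a constant field $\bar B$ can suppress the Rayleigh--Taylor instability of the state at rest.

\subsection{Lagrangian formulation}
Let $\Omega_\pm=\Omega\cap\{\pm x_3>0\}$ and $\Sigma=\{x_3=0\}$, and write $\jump f=f_+|_\Sigma-f_-|_\Sigma$. Let $x+\eta(t,x)$ be the position of the particle with label $x$. The magnetic field is frozen into the flow and is taken to be $\bar B+\bar B\cdot\nabla\eta$. With a modified pressure $p$, the problem becomes \cite[Section 1]{W}
\begin{equation}\label{sys}
\begin{cases}
\dt\eta=u,\quad \dv_\A u=0&\text{in }\Omega_\pm,\\
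\rho\dt u+\dv_\A(pI-\mu\DD_\A u)=(\bar B\cdot\nabla)^2\eta&\text{in }\Omega_\pm,\\
\jump u=0,\quad \jump{pI-\mu\DD_\A u}\A e_3=\jump{\bar B_3\,\bar B\cdot\nabla\eta}+g\jump\rho\eta_3\A e_3&\text{on }\Sigma,\\
u=0&\text{on }\partial\Omega,\\
(\eta,u)|_{t=0}=(\eta_0,u_0).
\end{cases}
\end{equation}
Here $(\nabla\eta)_{ij}=\partial_j\eta_i$ and $\A=(I+\nabla\eta)^{-T}$, and the subscript $\A$ means that $\partial_i$ is replaced by $\A_{ij}\partial_j$. The pressure is understood modulo functions of $t$. The initial displacement is required to satisfy
\begin{equation}\label{con}
\det(I+\nabla\eta)=1,\qquad \eta=0\text{ on }\partial\Omega,\qquad \jump\eta=0,
\end{equation}
and the flow preserves these conditions.

\subsection{Previous works}
The linear theory of the magnetic Rayleigh--Taylor problem is treated in Chandrasekhar's book \cite{C}. For the slab, Wang \cite{W12} found the linear threshold for vertical and horizontal fields, and in \cite{W} he established the sharp nonlinear criterion for all $\bar B$. His stability proof uses the two-tier energy method of Guo and Tice \cite{GTdecay}. It combines three families of nonlinear energy identities with one-phase and two-phase Stokes estimates. His instability proof uses the Guo--Strauss bootstrap \cite{GS}. It needs further energy estimates, different for $\bar B_3=0$ and $\bar B_3\ne0$, and a correction of the initial data. Both proofs take local well-posedness from the methods of \cite{GTlwp,WTK}.

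Related results were obtained by Tan and Wang \cite{TW} for a single fluid, by Jiang and Jiang \cite{JJ} for compressible layers, and by Jiang, Jiang and Zhan \cite{JJZ}, who prove instability of strong solutions in a periodic slab. These also proceed by nonlinear energy estimates. We know of no proof of the criterion that avoids them.

The tools used below have a long history. Parabolic Sobolev spaces and the Laplace transform were applied to viscous free surfaces by Beale \cite{B}, and our parameter-dependent norms go back to Agranovich and Vishik \cite{AV}. Beale and Nishida \cite{BN} obtained decay by shifting a contour. Pr\"uss and Simonett \cite{PS} treated the Rayleigh--Taylor problem with surface tension by maximal regularity. Pairing a bounded high norm with a decaying low norm is a standard device \cite{KP}. The variational description of the growth rate and the superposition of normal modes come from Guo and Tice \cite{GTlin}. Solving from $t=-\infty$ is the Lyapunov--Perron construction of unstable manifolds; see \cite{H}, and \cite{LWZ} for stratified inviscid flows. From \cite{W} we take the formulation, the estimate along field lines behind the threshold, the divergence form of the constraint, and the idea of testing with $\eta$. What we need of these is proved here.

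\section{Main results}

We write $\norm\cdot_k$ for the norm of $H^k(\Omega):=H^k(\Omega_+)\times H^k(\Omega_-)$ and $|\cdot|_k$ for that of $H^k(\Sigma)$. The norm $\norm f_{k,l}$ is the sum of the $H^k$ norms of the horizontal derivatives of $f$ of order at most $l$. Elements of $H^1_0(\Omega)$ have no jump on $\Sigma$. We denote by $\Q$ the orthogonal projection of $L^2(\Omega)$ onto the gradients of functions without jump on $\Sigma$.

Fix an integer $N\ge4$ and a number $\vartheta>0$. The functionals of \cite{W} are
\begin{align*}
\E_n={}&\sum_{j=0}^n\norm{\dt^ju}_{2n-2j}^2+\sum_{j=0}^{n-1}\Big(\norm{\nabla\dt^jp}_{2n-2j-2}^2+|\jump{\dt^jp}|^2_{2n-2j-3/2}\Big)+\norm\eta_{1,2n}^2+\norm\eta_{2n}^2,\\
\D_n={}&\norm u_{1,2n}^2+\norm u_{2n}^2+\sum_{j=1}^n\norm{\dt^ju}_{2n-2j+1}^2+\sum_{j=1}^{n-1}\Big(\norm{\nabla\dt^jp}_{2n-2j-1}^2+|\jump{\dt^jp}|^2_{2n-2j-1/2}\Big)\\
&+\norm\eta_{2n}^2+\norm{\nabla p}_{2n-2}^2+|\jump p|_{2n-3/2}^2+\norm{\bar B\cdot\nabla\eta}_{0,2n}^2,\\
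\F_{2N}={}&\norm\eta_{4N+1}^2,\qquad \mathcal J_{2N}=\norm u_{4N+1}^2+\norm{\nabla p}_{4N-1}^2+|\jump p|_{4N-1/2}^2,
\end{align*}
and
\[
\mathcal G_{2N}(\infty)=\sup_{t\ge0}\E_{2N}+\sup_{t\ge0}\F_{2N}+\sup_{t\ge0}(1+t)^{2N-4}\E_{N+2}+\int_0^\infty\Big(\D_{2N}+\frac{\mathcal J_{2N}}{(1+t)^{1+\vartheta}}\Big)dt.
\]

The \emph{compatibility conditions} are those obtained by differentiating \eqref{sys} in time at $t=0$. They ask for functions $u_j$ ($j\le2N$) and $p_j$ ($j\le2N-1$), standing for $\dt^ju(0)$ and $\dt^jp(0)$, such that $\E_{2N}(0)<\infty$ and:
\begin{itemize}
\item[(C1)] the time derivatives of order $j\le2N-1$ of the momentum equation and of the boundary and jump conditions hold at $t=0$;
\item[(C2)] $\Q\,\dt^j(\A^Tu)=0$ at $t=0$ for $j\le2N$.
\end{itemize}
Condition (C2) is the weak form of the differentiated constraint $\dv_\A u=0$. Its last instance is the equation that defines $p_{2N-1}$.

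The threshold is
\[
\mc=\sqrt{g\jump\rho\big/(\ell^{-1}+m^{-1})}.
\]

\begin{thm}[Wang \cite{W}]\label{stab}
Let $|\bar B_3|>\mc$. There are $\varepsilon_0,C>0$ with the following property. Suppose that $\eta_0\in H^{4N+1}(\Omega)$ satisfies \eqref{con}, that $u_0\in H^{4N}(\Omega)$, that the compatibility conditions hold, and that $\E_{2N}(0)+\F_{2N}(0)\le\varepsilon_0$. Then \eqref{sys} has a solution on $[0,\infty)$ with
\[
\mathcal G_{2N}(\infty)\le C\big(\E_{2N}(0)+\F_{2N}(0)\big).
\]
It is the only solution for which $\E_{2N}$ is locally bounded.
\end{thm}

To define the sharp linear growth rate, put
\begin{equation}\label{forms}
J(w)=\int_\Omega\rho|w|^2,\quad E_1(w)=\int_\Omega\frac\mu2|\DD w|^2,\quad E_0(w)=\int_\Omega|\bar B\cdot\nabla w|^2-g\jump\rho\int_\Sigma|w_3|^2,
\end{equation}
and $P_z=z^2J+zE_1+E_0$. Let
\[
\Lambda=\inf\{\gamma>0:\ P_\gamma(w)\ge0\text{ for all }w\in H^1_0(\Omega)\text{ with }\dv w=0\}.
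\]
If $\Lambda>0$, then $-\Lambda^2$ is the infimum of $E_0+\Lambda E_1$ over such fields with $J=1$. Thus $\Lambda$ is the rate defined in \cite{W}.

\begin{thm}[Wang \cite{W}]\label{inst}
Let $|\bar B_3|<\mc$. Then $0<\Lambda<\infty$, and there are $\theta_0\in(0,1)$ and $C>0$ with the following property. For $0<\iota<\theta_0$ put $T^\iota=\Lambda^{-1}\log(\theta_0/\iota)$. Then \eqref{sys}--\eqref{con} has a solution on $[0,T^\iota]$, with $\E_{2N}+\F_{2N}$ bounded, such that
\[
\E_{2N}(0)+\F_{2N}(0)\le C\iota^2\qquad\text{and}\qquad|\eta_3(T^\iota)|_0\ge\theta_0/2.
\]
\end{thm}

\begin{remark}
In \cite{W} these results are stated with $\vartheta\le N-3$, and with $C\iota$ in place of $C\iota^2$. The growing mode used there is a minimizer over the whole slab. We do not need such a minimizer to exist, since a wave packet depending on $\iota$ serves the same purpose. As in \cite{W}, the case $|\bar B_3|=\mc$ is not covered.
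\end{remark}

The plan is as follows. Under \eqref{con}, $\A$ is the cofactor matrix of $I+\nabla\eta$, so \eqref{sys} is a polynomial equation $LU+G(U)=0$ for $U=(\eta,p)$, where $L$ has constant coefficients in each fluid. In Section \ref{s:lin} we invert $L$ and estimate its response to a force that acts for a bounded time. The response grows at most like $e^{\gamma t}$ for any $\gamma>\Lambda$. If $|\bar B_3|>\mc$, its component at horizontal frequency $\xi$ decays like $e^{-ct/(1+|\xi|^2)}$, a law of the regularity-loss type studied in \cite{IHK}. It is therefore bounded in the top norm and decays in lower norms.

The nonlinear terms enter through a product estimate on unit time intervals. In Section \ref{s:stab} this estimate shows that $G(U)$ decays in the \emph{top} norm, so the responses can be summed with no loss of derivatives. In Section \ref{s:inst} the same summation is started at $t=-\infty$. The solution obtained there satisfies the compatibility conditions at every time, so no initial data have to be prepared.

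\medskip
\noindent\textbf{Notation.} We write $a\ls b$ if $a\le Cb$, where $C$ depends only on $N$, $\vartheta$ and the physical parameters, and $a\simeq b$ if $a\ls b\ls a$. A star denotes horizontal components. We put $\br z=1+|z|$ for scalars, $\br\xi=(1+|\xi|^2)^{1/2}$ for frequencies, and $\one_\pm$ for the indicator of $\pm t>0$. Throughout,
\[
s=4N+1,\qquad \kappa=N-2\ge2 .
\]
We fix $\chi\in C_c^\infty(-1,1)$ whose translates $\chi_j=\chi(\cdot-j)$, $j\in\mathbb Z$, sum to $1$. Then $\bar\chi_j=\chi_{j-1}+\chi_j+\chi_{j+1}$ equals $1$ on $[j-1,j+1]$. Finally,
\[
K^r=L^2(\R;H^r)\cap H^{r/2}(\R;L^2)
\]
is the parabolic Sobolev space over $\Omega$ or $\Sigma$. Its basic properties are listed in Lemma \ref{K}.

\section{Linear theory}\label{s:lin}

\subsection{Operators and spaces}
From now on $u=\dt\eta$, and $\A$ denotes the cofactor matrix of $I+\nabla\eta$. It satisfies $\partial_j\A_{ij}=0$. For $U=(\eta,p)$ with $\eta(t)\in H_0^1(\Omega)$, set $\sigma=\mu(\DD_\A u)\A+(\bar B\cdot\nabla\eta)\otimes\bar B$ and
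\[
\M(U)=\Big(\rho\dt u+\A\nabla p-\dv\sigma,\ \ (\jump p-g\jump\rho\eta_3)\A e_3-\jump{\sigma e_3},\ \ \det(I+\nabla\eta)-1\Big).
\]
Since $\dt\det(I+\nabla\eta)=\dv(\A^Tu)$, the equations \eqref{sys}--\eqref{con} are equivalent to $\M(U)=0$. We write $\M(U)=LU+G(U)$, with linear part
\[
LU=\Big(\rho\dt u+\nabla p-\mu\dv\DD u-(\bar B\cdot\nabla)^2\eta,\ \ \jump{(pI-\mu\DD u)e_3-\bar B_3\bar B\cdot\nabla\eta}-g\jump\rho\eta_3e_3,\ \ \dv\eta\Big).
\]
A right-hand side is written $F=(f,h,\phi)$.

Take the Laplace transform in $t$ and the Fourier transform in $x_*$, so that $\dt=z$ and $\nabla=(i\xi,\partial_3)$, with $\xi\ne0$. This gives an ordinary differential operator $L(z,\xi)$ on $\I=(-m,\ell)$. Let $\norm\cdot$ and $(\cdot,\cdot)$ be the norm and the inner product of $L^2(\I)$. Derivatives $w'=\partial_3w$ are taken separately on each side of $0$. Put $\omega=(1+|z|+|\xi|^2)^{1/2}$ and
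\[
\norm w_{(k)}=\sum_{j\le k}\omega^{k-j}\norm{\partial_3^jw},\qquad \norm\phi_-=\sup_{q\in H^1(\I)}\frac{|(\phi,q)|}{\norm{\nabla q}}\le\frac{\norm\phi}{|\xi|},
\]
where $q$ has no jump. For integers $r\ge2$, and $\eta\in H_0^1(\I)$, define
\begin{align*}
\norm U_{X^r(z,\xi)}&=\br z\norm\eta_{(r)}+\norm{\nabla p}_{(r-2)}+\omega^{r-3/2}|\jump p|,\\
\norm F_{Y^r(z,\xi)}&=\norm f_{(r-2)}+\omega^{r-3/2}|h|+\br z\big(\norm\phi_{(r-1)}+\omega^r\norm\phi_-\big).
\end{align*}
Taking the $L^2(d\tau\,d\xi)$ norm with $z=i\tau$ defines Hilbert spaces $X^r$ and $Y^r$ of functions of $(t,x)$, with $t\in\R$. By Plancherel's theorem,
\begin{align*}
\norm U_{X^r}&\simeq\norm{(\eta,u)}_{K^r}+\norm{\nabla p}_{K^{r-2}}+\norm{\jump p}_{K^{r-3/2}},\\
\norm F_{Y^r}&\simeq\norm f_{K^{r-2}}+\norm h_{K^{r-3/2}}+\norm{(\phi,\dt\phi)}_{K^{r-1}}+\norm\phi_{L^2\dot H^{-1}}+\norm{\dt\phi}_{H^{r/2}\dot H^{-1}}.
\end{align*}
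Here the $\dot H^{-1}$ norm is the $L^2(d\xi)$ norm of $\norm\cdot_-$, and $H^a\mathcal H$ means $H^a(\R;\mathcal H)$. Integration by parts gives
\begin{equation}\label{neg}
\norm{\dv v}_{\dot H^{-1}}=\norm{\Q v}_0\le\norm v_0\qquad\text{if }\jump{v_3}=0\text{ and }v_3=0\text{ on }\partial\Omega.
\end{equation}
The map $L:X^r\to Y^r$ is bounded. Multiplication by a function in $C_c^\infty(\R_t)$ is bounded on both spaces.

\subsection{The resolvent}
We keep the names $J,E_1,E_0,P_z$ for the forms \eqref{forms} at frequency $\xi$, and for the associated sesquilinear forms. Let $V_\xi=\{w\in H_0^1(\I):\dv w=0\}$. By Plancherel's theorem, $\Lambda$ is the infimum of those $\gamma>0$ for which $P_\gamma\ge0$ on $V_\xi$ for all $\xi\ne0$. (A field on which $P_\gamma$ is negative can be moved to nearby frequencies by adjusting $w_*$.)

For $w\in H_0^1(\I)$ we have $\frac12\norm{\DD w}^2=\norm{\nabla w}^2+\norm{\dv w}^2$. With Poincar\'e's inequality and $|w(0)|^2\ls\norm w\norm{w'}$, this gives
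\begin{equation}\label{korn}
E_1\simeq\norm{w'}^2+\br\xi^2\norm w^2,\qquad J+|E_0|+\br\xi|w(0)|^2\ls E_1,\qquad \norm w_{(1)}^2\simeq E_1+|z|J.
\end{equation}
Also $E_0\gtrsim-\sqrt{JE_1}$, so $\Lambda<\infty$.

\begin{lem}\label{sign}
If $|\bar B_3|>\mc$, then $E_0(w)\gtrsim\norm{\bar B\cdot\nabla w}^2\gtrsim\br\xi^{-2}E_1(w)$, and so $\Lambda=0$. If $|\bar B_3|<\mc$, then $\Lambda>0$.
\end{lem}

\begin{proof}
For $v\in H_0^1(\I)$, the Cauchy--Schwarz inequality on each side of $0$ gives
\[
\norm{v'}^2\ge(\ell^{-1}+m^{-1})|v(0)|^2,
\]
with equality for the tent function. Let $|\bar B_3|>\mc$ and $v=w\exp(ix_3\bar B_*\cdot\xi/\bar B_3)$. Then $|\bar B\cdot\nabla w|=|\bar B_3v'|$, so $E_0\ge(1-\mc^2/\bar B_3^2)\norm{\bar B\cdot\nabla w}^2$. Moreover $\norm w\ls\norm{v'}$ and $\norm{w'}\ls\br\xi\norm{v'}$. This proves the first claim.

If $|\bar B_3|<\mc$, approximate the tent function to find $v\in C_c^\infty(\I)$ with $\bar B_3^2\norm{v'}^2<g\jump\rho|v(0)|^2$. Take $\xi\perp\bar B_*$ and $w=(i\xi v'/|\xi|^2,v)\in V_\xi$. Then
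\[
E_0(w)=\bar B_3^2\big(\norm{v'}^2+|\xi|^{-2}\norm{v''}^2\big)-g\jump\rho|v(0)|^2,
\]
which is negative for large $|\xi|$.
\end{proof}

\begin{lem}\label{coer}
We have $|P_z(w)|\gtrsim\alpha\norm w_{(1)}^2$ on $V_\xi$, and $|\mu_\pm z+\bar B_3^2|\gtrsim\br z$, in each of the following cases.
\begin{itemize}
\item[(a)] $\re z\ge\gamma>\Lambda$ and $\alpha=\br z$. Here the constants depend on $\gamma$.
\item[(b)] $|\bar B_3|>\mc$, $z+\beta\in S$ and $\alpha=|z|+\beta$. Here $\beta=c\br\xi^{-2}$, $S$ is the closed sector $|\arg\zeta|\le\pi/2+\delta$, and $c,\delta>0$ are small constants.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $E_0\ge-\Lambda^2J-\Lambda E_1$,
\[
\re(\bar zP_z)=(|z|^2J+E_0)\re z+|z|^2E_1\ge(1-\Lambda/\gamma)|z|^2E_1.
\]
Hence $|z|E_1\ls|P_z|$, and then $|z|^2J\le|P_z|+|z|E_1+|E_0|\ls|P_z|$. The bound on $\mu z+\bar B_3^2$ is clear.

(b) Choose $C_0$ with $J+E_0\le C_0E_1$, and take $\delta\le\pi/8$. By Lemma \ref{sign} we can take $c\le1$ so small that $E_0\ge2\beta E_1$ and $2\mu_\pm\beta\le\bar B_3^2$. We use the elementary inequality
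\[
|\zeta+b|\ge\tfrac13(|\zeta|+b)\qquad\text{for }b\ge0,\ |\arg\zeta|\le3\pi/4.
\]
Applied to $\mu(z+\beta)+(\bar B_3^2-\mu\beta)$, it gives the second claim. For the first there are three ranges.

If $|z|\le1/(12C_0)$, then $|z|^2J\le\frac1{12}|z|E_1$, while
\[
|zE_1+E_0|=|(z+\beta)E_1+(E_0-\beta E_1)|\ge\tfrac16(|z|+\beta)E_1 .
\]
If $|z|\ge6C_0+4$, then $|\arg z|\le3\pi/4$. Hence $|z^2J+zE_1|\ge\frac13|z|(|z|J+E_1)$, while $E_0\le\frac16|z|E_1$. In the remaining range $\re z\ge-C(c+\delta)$. After decreasing $c$ and $\delta$, we get
\[
\re(P_z/z)=E_1+(J+|z|^{-2}E_0)\re z\ge\tfrac12E_1.\qedhere
\]
\end{proof}

\begin{prop}\label{res}
In both cases of Lemma \ref{coer}, $L(z,\xi):X^r(z,\xi)\to Y^r(z,\xi)$ is invertible for every integer $r\ge2$, and
\[
\norm{L(z,\xi)^{-1}F}_{X^r(z,\xi)}\le C_r\frac{\br z}{\alpha}\norm F_{Y^r(z,\xi)}.
\]
The inverse is holomorphic in $z$ and continuous in $(z,\xi)$.
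\end{prop}

\begin{proof}
The weak form of the problem is $\dv\eta=\phi$ together with
\begin{equation}\label{weak}
P_z(\eta,\varphi)-(p,\dv\varphi)=(f,\varphi)+h\cdot\overline{\varphi(0)}\qquad\text{for all }\varphi\in H_0^1(\I).
\end{equation}
We have $|P_z(w,\varphi)|\ls\br z\norm w_{(1)}\norm\varphi_{(1)}$ and $|\varphi(0)|\ls\omega^{-1/2}\norm\varphi_{(1)}$. Put
\[
M=\omega^{-1}\norm f+\omega^{-1/2}|h|+\br z(\norm\phi+\omega\norm\phi_-).
\]
Remove $\phi$ by Lemma \ref{lift}, and apply the Lax--Milgram theorem on $V_\xi$. Since $\alpha\le\br z$, this gives a unique $\eta$, and $\norm\eta_{(1)}\ls M/\alpha$.

By Lemma \ref{lift}, $\dv$ maps $H_0^1(\I)$ onto $L^2(\I)$. So there is a unique $p\in L^2(\I)$ satisfying \eqref{weak}. The same lemma gives $\varphi$ with $\dv\varphi=|\xi|^2p$ and $\norm\varphi_{(1)}\ls\omega\norm{\xi p}$. Inserting it in \eqref{weak} yields $\norm{\xi p}\ls\omega\br zM/\alpha$.

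Let $R=\br z\alpha^{-1}\norm F_{Y^r(z,\xi)}$. We have proved the case $k=0$ of
\begin{equation}\label{ind}
\omega^{r-1-k}\br z\norm\eta_{(k+1)}+\omega^{r-2-k}\norm{\xi p}_{(k)}\ls R\qquad(0\le k\le r-2).
\end{equation}
On each side of $0$ the equations read
\[
\eta_3''=\phi'-i\xi\cdot\eta_*',\qquad(\mu z+\bar B_3^2)\eta''-(i\xi p,p')=\Theta,
\]
where
\[
\Theta=-f-\mu z\nabla\phi+\big(\rho z^2+\mu z|\xi|^2+(\bar B_*\cdot\xi)^2\big)\eta-2i\bar B_3(\bar B_*\cdot\xi)\eta'.
\]
If \eqref{ind} holds for $k$, then $\omega^{r-2-k}\norm\Theta_{(k)}\ls R$. The first equation bounds $\eta_3''$. The horizontal part of the second bounds $\eta_*''$, since $|\mu z+\bar B_3^2|\simeq\br z$. Its vertical part then bounds $p'$. Thus
\[
\omega^{r-2-k}\big(\br z\norm\eta_{(k+2)}+\norm{\nabla p}_{(k)}\big)\ls R.
\]
For $k<r-2$ this implies \eqref{ind} for $k+1$. For $k=r-2$ it is the required bound on $\eta$ and $\nabla p$.

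Integration by parts in \eqref{weak} now gives the jump condition. Its third component gives $|\jump p|\ls|h|+\br z\omega^{-1/2}\norm\eta_{(2)}$, which completes the estimate. Finally, the spaces do not depend on $(z,\xi)$ except through equivalent norms, and $L(z,\xi)$ is polynomial in $(z,\xi)$. This gives the last assertion.
\end{proof}

\subsection{Response to a force of bounded duration}
Let $F\in Y^r$ have compact support in time. Define $L^{-1}F$ as the inverse transform of $L(z,\xi)^{-1}\hat F(z,\xi)$ along a line $\re z=\gamma>\Lambda$. By case (a) and Plancherel's theorem,
\begin{equation}\label{exp}
\norm{e^{-\gamma t}L^{-1}F}_{X^r}\le C_\gamma\norm{e^{-\gamma t}F}_{Y^r}.
\end{equation}
By the Paley--Wiener theorem, $L^{-1}F$ does not depend on $\gamma$, and $L^{-1}$ is \emph{causal}: if $F=0$ for $t<t_0$, then $L^{-1}F=0$ for $t<t_0$. The operator $L^{-1}$ commutes with time translations and preserves real functions. Also $L^{-1}LU=U$ for compactly supported $U\in X^r$.

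\begin{thm}\label{pulse}
Let $F\in Y^s$ be supported in $|t-i|\le1$, where $i\in\mathbb Z$, and let $U=L^{-1}F$. Then $\chi_jU=0$ for $j\le i-2$, and
\begin{equation}\label{grow}
\norm{\chi_jU}_{X^s}\le C_\gamma e^{\gamma(j-i)}\norm F_{Y^s}\qquad\text{for every }\gamma>\Lambda.
\end{equation}
If $|\bar B_3|>\mc$, then also
\begin{equation}\label{decay}
\norm{\chi_jU}_{X^s}+\br{j-i}^\kappa\norm{\chi_jU}_{X^{s-2\kappa}}+\Big(\int_\R\D_{2N}(U)\,dt\Big)^{1/2}\ls\norm F_{Y^s}.
\end{equation}
\end{thm}

\begin{proof}
We may take $i=0$. Causality and \eqref{exp} give the first two claims. Now let $|\bar B_3|>\mc$. The integral of $\D_{2N}$ over a bounded interval is controlled by local $X^s$ norms. So \eqref{grow} with $\gamma=1$ covers $t\le4$, and it remains to consider $t>2$.

Put $a(\xi)^2=\int\norm{F(t,\xi)}_{Y^s(0,\xi)}^2dt$, so that $\norm a_{L^2}\ls\norm F_{Y^s}$. The transform $\hat F$ is entire in $z$. By case (b) of Proposition \ref{res},
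\[
\norm{L(z,\xi)^{-1}\hat F(z,\xi)}_{X^s(0,\xi)}\ls\frac{\br z^{s/2+2}e^{|\re z|}}{|z|+\beta}\,a(\xi)\qquad(z+\beta\in S).
\]
In the inversion formula for $\dt^kU(t,\xi)$, move the contour to $z=\zeta-\beta$, where $\zeta$ runs over the boundary of $S\cap\{|\zeta|\ge1/t\}$. The move is justified by pairing with a test function supported in $t>2$, whose transform decays fast enough to absorb the numerator. On the new contour
\[
|z|+\beta\ge|\zeta|,\qquad |e^{zt}|e^{|\re z|}\ls e^{-\beta t}e^{-\frac12t|\zeta|\sin\delta}.
\]
For $k\ge1$ one factor of $z^k$ cancels the denominator. Substituting $\zeta\to\zeta/t$, we obtain
\begin{equation}\label{point}
\norm{\dt^kU(t,\xi)}_{X^s(0,\xi)}\le C_k\,t^{-\min(k,1)}e^{-\beta t}a(\xi)\qquad(t>2,\ k\ge0).
\end{equation}

Lowering the index $s$ by one gains a factor $\br\xi^{-1}$, and $\br\xi^{-2\kappa}e^{-\beta t}\ls t^{-\kappa}$. So \eqref{point} bounds the first two terms of \eqref{decay}.

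The terms in the first line of the definition of $\D_{2N}$ contain a time derivative of $U$. They are integrable because $\int_2^\infty t^{-2}dt<\infty$. The next three terms form the square of the spatial norm of index $s-1$. They are integrable because $\int_0^\infty\br\xi^{-2}e^{-2\beta t}dt\ls1$. For the last term, test the homogeneous equation at frequency $\xi$ with $\eta$:
\[
E_0(\eta)=J(u)-\frac d{dt}\Big(\re J(u,\eta)+\frac12E_1(\eta)\Big).
\]
By \eqref{point}, $\br\xi^{2s-2}\int_2^\infty E_0(\eta)\,dt\ls a(\xi)^2$. Lemma \ref{sign} completes the proof.
\end{proof}

\section{Nonlinear stability for $|\bar B_3|>\mc$}\label{s:stab}

\subsection{Nonlinear estimates}
The two lemmas of this subsection hold for every $\bar B$.

\begin{lem}\label{tame}
Let $5\le r\le s$, and let $U,U'\in X^r$ have norm at most $1$ in $X^5$. Then
\[
\norm{G(U)-G(U')}_{Y^r}\ls\big(\norm U_{X^5}+\norm{U'}_{X^5}\big)\norm{U-U'}_{X^r}+\big(\norm U_{X^r}+\norm{U'}_{X^r}\big)\norm{U-U'}_{X^5}.
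\]
\end{lem}

\begin{proof}
Write $G(U)=(f,h,\phi)$. Each component is a polynomial with no constant or linear terms. The factors in $f$ are $\nabla\eta,\nabla^2\eta,\nabla u,\nabla^2u,\nabla p$, which lie in $K^{r-2}$. Those in $h$ are the traces of $\eta,\nabla\eta,\nabla u$ and the jump $\jump p$, which lie in $K^{r-3/2}$. Those in $\phi$ and $\dt\phi$ are $\nabla\eta,\nabla u\in K^{r-1}$. The $K^3$ norm of every factor is bounded by the $X^5$ norm. So the product estimate in Lemma \ref{K} handles these parts of the $Y^r$ norm.

For the $\dot H^{-1}$ parts, let $\A_\theta$ be the cofactor matrix of $I+\theta\nabla\eta$. Since $\partial_\theta\det(I+\theta\nabla\eta)=\dv(\A_\theta^T\eta)$,
\[
\phi=\dv\int_0^1(\A_\theta-I)^T\eta\,d\theta,\qquad\dt\phi=\dv\big((\A-I)^Tu\big).
\]
Both vector fields vanish on $\partial\Omega$. Their third components have no jump, because $\A_\theta e_3$ involves only horizontal derivatives of $\eta$. By \eqref{neg} it suffices to estimate them in $H^{r/2}L^2$. The factors $\eta$ and $u$ lie in this space, and so does $\nabla\eta$, because $\nabla\eta,\dt\nabla\eta\in K^{r-1}$. The product estimate applies again.
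\end{proof}

Since $\chi_jG(U)=\chi_jG(\bar\chi_jU)$, Lemma \ref{tame} can be used on each unit time interval separately.

We also need a commutator bound. If $U$ is small in $X^{2n+1}$, with $n\ge2$, then $\dt\A\in K^{2n}$. For $1\le k\le n$,
\begin{equation}\label{comm}
[\dt^k,\A]v=\sum_{i=0}^{k-1}\dt^i\big(\dt\A\,\dt^{k-1-i}v\big),\qquad\text{so}\qquad\norm{[\dt^k,\A]v}_{K^2}\ls\norm v_{K^{2k+1}}.
\end{equation}
Indeed, the $i$th product lies in the algebra $K^{\min(2i+3,2n)}\subset K^{2i+2}$. The same bound holds for $\A^T$.

\begin{lem}\label{sup}
Let $n\in\{N+2,2N\}$. Suppose that $U$ is small in $X^{2n+1}$ and that $\M(U)=0$ on a time interval. Then the functions appearing in $\E_n$ are continuous in time on the closure of this interval, and there
\[
\E_n+\norm\eta_{2n+1}^2\ls\norm U_{X^{2n+1}}^2 .
\]
\end{lem}

\begin{proof}
We have $\eta\in H^1(\R;H^{2n+1})$. Lemma \ref{K}(1) covers all other terms except $v=\dt^nu$ and $\nabla\pi$, where $\pi=\dt^{n-1}p$. The momentum equation and the identity $\Q(\A^Tu)=0$ give
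\[
\rho v+\A\nabla\pi=\dv\dt^{n-1}\sigma-[\dt^{n-1},\A]\nabla p,\qquad\Q(\A^Tv)=-\Q[\dt^n,\A^T]u.
\]
Here $\dt^{n-1}\sigma$ and both commutators lie in $K^2\subset C_b(\R;H^1)$, and $\jump\pi\in C_b(\R;H^{1/2})$. Lemma \ref{helm} gives the bound. Applied to the difference of the values at two times, it gives continuity.
\end{proof}

\subsection{The initial data}
Put $\epsilon^2=\E_{2N}(0)+\F_{2N}(0)$, and assume that $\epsilon$ is small. The next lemma reduces the problem to one with zero data. Some care is needed because $s/2$ is a half-integer, the exceptional order for extension by zero. We therefore place the highest time derivatives in the space $W$ of Lemma \ref{Wlem}, where extension by zero is harmless.

\begin{lem}\label{data}
There is $\tilde U\in X^s$, supported in $|t|\le1$, with initial values $(\eta_0,u_0)$, such that
\[
\norm{\tilde U}_{X^s}+\norm{\one_+\M(\tilde U)}_{Y^s}\ls\epsilon.
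\]
\end{lem}

\begin{proof}
Let $n=2N$, so that $s=2n+1$. Every norm occurring below is $O(\epsilon)$.

\emph{Step 1: extension.} Fix $\psi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Given finitely many $g_j\in H^{r-2j-1}(\Omega)$, extend them from each fluid to $\R^3$ and form
\begin{equation}\label{ext}
\sum_j\frac{t^j}{j!}\,\psi\big(t(1-\Delta)\big)g_j .
\end{equation}
Its $j$th time derivative at $t=0$ is $g_j$. Rescaling $t$ at each frequency shows that it lies in $H^a(\R;H^{r-2a}(\R^3))$ for all $a\ge0$. Applied to $u_0,\dots,u_n$ with $r=s$, this gives $u^\circ\in K^s$ with $\dt^nu^\circ\in W$.

We next correct the boundary values. Let $b\in K^{s-1/2}$ be the trace of $u^\circ$ on a wall, or its jump on $\Sigma$. By (C1), $\dt^jb(0)=0$ for $j\le n-1$. So $\one_\pm b\in K^{s-1/2}$ by Lemma \ref{K}(3). Lift $\one_\pm b$ into an adjacent fluid with the Fourier multiplier
\[
e^{-y\varrho},\qquad\varrho=(1\pm i\tau+|\xi|^2)^{1/2},
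\]
where $y$ is the distance to that boundary, and cut off in $y$. The lift lies in $K^s$ and is supported in $\pm t\ge0$. The transform in $y$ of $\one_{y>0}e^{-y\varrho}$ is $(\varrho+ik)^{-1}$, and $|\varrho+ik|\simeq\omega+|k|$. Hence this profile has norm $O(\omega^{a-1/2})$ in $H^a$ for $a=\pm1/4$. It follows that the $n$th time derivative of the lift lies in $W$. In view of its support, the lift has vanishing time derivatives at $t=0$ up to order $n$. Subtract these lifts from $u^\circ$, call the result $u^1$, and put
\[
\tilde\eta=\psi(t)\Big(\eta_0+\int_0^tu^1\Big),\qquad\tilde u=\dt\tilde\eta .
\]
Then $\tilde\eta(t)\in H_0^1(\Omega)$, $\tilde\eta,\tilde u\in K^s$, $\dt^n\tilde u\in W$, and $\dt^j\tilde u(0)=u_j$ for $j\le n$.

For the pressure, let $p_j^\flat(x_*)$ be a mollification of the average of $p_j$ over $-m<x_3<0$. Then $\nabla p_j^\flat$ lies in every $H^k$. By Poincar\'e's inequality and the bound on $\jump{p_j}$, we have $p_j-p_j^\flat\in H^{2n-2j-1}(\Omega)$. Let $p^\circ\in K^{2n}$ be the extension \eqref{ext} of these differences, and put
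\[
p^\flat=\psi(t)\sum_j\frac{t^j}{j!}p_j^\flat,\qquad\tilde U=(\tilde\eta,\,p^\flat+p^\circ)\in X^s.
\]

\emph{Step 2: the residual.} Write $\M(\tilde U)=(f,h,\phi)\in Y^s$, and form $\A$ and $\sigma$ from $\tilde\eta$. Put $Q=\Q(\A^T\tilde u)$. We have
\begin{align*}
\dt^{n-1}f&=\rho\dt^n\tilde u+\dt^{n-1}(\A\nabla p^\flat)+\dv\dt^{n-1}(p^\circ\A-\sigma),\\
\dt^nQ&=\Q\big(\A^T\dt^n\tilde u+[\dt^n,\A^T]\tilde u\big).
\end{align*}
The functions $\A\nabla p^\flat$ and $p^\circ\A-\sigma$ lie in $K^{2n}$. So both right-hand sides lie in $W$, by \eqref{comm} and Lemma \ref{Wlem}. By (C1), (C2) and \eqref{con}, the time derivatives of $f$ and $h$ vanish at $t=0$ up to order $n-1$, and those of $\phi$ and $Q$ up to order $n$.

Lemma \ref{K}(3) now gives $\one_+h\in K^{2n-1/2}$, and shows that $\one_+\phi$ and $\dt(\one_+\phi)=\one_+\dt\phi$ lie in $K^{2n}$. Lemma \ref{Wlem} gives $\one_+f\in H^{n-1/2}L^2$, hence $\one_+f\in K^{s-2}$. It also gives $\one_+Q\in H^{s/2}L^2$, which by \eqref{neg} means $\one_+\dt\phi\in H^{s/2}\dot H^{-1}$. Multiplication by $\one_+$ is trivially bounded on $L^2\dot H^{-1}$, so $\one_+\M(\tilde U)\in Y^s$.
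\end{proof}

\subsection{The global solution}

\begin{proof}[Proof of Theorem \ref{stab}]
\emph{Existence.} Define
\[
\norm U_{\mathbb X}=\sup_j\big(\norm{\chi_jU}_{X^s}+\br j^\kappa\norm{\chi_jU}_{X^{s-2\kappa}}\big),\qquad\norm F_{\mathbb Y}=\sup_j\br j^\kappa\norm{\chi_jF}_{Y^s}.
\]
For $F\in\mathbb Y$ vanishing for $t<0$, put $L^{-1}F=\sum_iL^{-1}(\chi_iF)$. By causality the sum is locally finite and vanishes for $t<0$. Since $\kappa\ge2$,
\[
\sum_i\br i^{-\kappa}\ls1,\qquad\sum_i\br{j-i}^{-\kappa}\br i^{-\kappa}\ls\br j^{-\kappa}.
\]
So \eqref{decay} gives
\begin{equation}\label{linglob}
\norm{L^{-1}F}_{\mathbb X}+\Big(\int_\R\D_{2N}(L^{-1}F)\,dt\Big)^{1/2}\ls\norm F_{\mathbb Y}.
\end{equation}
In Lemma \ref{tame} with $r=s$, each product contains one $X^5$ norm, and $s-2\kappa=2N+5\ge5$. Hence, for small $U,U'\in\mathbb X$,
\begin{equation}\label{nonglob}
\norm{G(U)-G(U')}_{\mathbb Y}\ls\big(\norm U_{\mathbb X}+\norm{U'}_{\mathbb X}\big)\norm{U-U'}_{\mathbb X}.
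\end{equation}
Take $\tilde U$ from Lemma \ref{data}. On the Banach space of those $V\in\mathbb X$ that vanish for $t<0$, consider the map
\[
V\longmapsto L^{-1}\Big(G(\tilde U)-G(\tilde U+V)-\one_+\M(\tilde U)\Big).
\]
By \eqref{linglob} and \eqref{nonglob}, it is a contraction of a ball of radius $C\epsilon$ when $\epsilon$ is small. If $V$ is its fixed point, then $U=\tilde U+V$ has the prescribed initial values and satisfies $\M(U)=0$ for $t>0$.

\emph{Estimates.} We have $\norm U_{\mathbb X}\ls\epsilon$, and \eqref{linglob} gives $\int_0^\infty\D_{2N}\ls\epsilon^2$. Apply Lemma \ref{sup} to $\bar\chi_jU$, first with $n=2N$ and then with $n=N+2$. This gives
\[
\E_{2N}+\F_{2N}\ls\epsilon^2,\qquad\E_{N+2}\ls\epsilon^2(1+t)^{-2\kappa}=\epsilon^2(1+t)^{-(2N-4)}.
\]
Finally $\int_j^{j+1}\mathcal J_{2N}\ls\epsilon^2$ for each $j\ge0$, and $\sum\br j^{-1-\vartheta}<\infty$. Thus $\mathcal G_{2N}(\infty)\ls\epsilon^2$.

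\emph{Uniqueness.} Let $U'$ be a solution with the same data and with $\E_{2N}$ locally bounded. The first few time derivatives at $t=0$ are determined inductively by the data: the stress condition determines $\jump{p_j}$, and then Lemma \ref{helm} determines $u_{j+1}$ and $\nabla p_j$. So $Z=U'-U$, extended by zero to $t<0$, lies locally in $X^5$. It satisfies $LZ=G(U)-G(U+Z)$.

Suppose that $Z=0$ for $t\le t_0$, where $t_0\ge0$. It suffices to show that $Z$ vanishes a little longer, so we may cut $Z$ off away from $t_0$. For small $\tau>0$, call a compactly supported $Z'\in X^5$ admissible if $Z'=Z$ for $t<t_0+\tau$. Let $\nu(\tau)$ be the infimum of the norms of admissible functions. Since $Z-Z(\cdot-\tau)$ is admissible, $\nu(\tau)\to0$ as $\tau\to0$. Let $\psi_0=\psi(\cdot-t_0)$, with $\psi$ as in Lemma \ref{data}. If $Z'$ is admissible, then by causality so is
\[
\psi_0L^{-1}\Big(\psi_0\big(G(\psi_0U)-G(\psi_0U+Z')\big)\Big).
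\]
By \eqref{exp} and Lemma \ref{tame}, $\nu\ls(\epsilon+\nu)\nu$. Hence $\nu(\tau)=0$ for small $\tau$.
\end{proof}

\section{Nonlinear instability for $|\bar B_3|<\mc$}\label{s:inst}

Here $0<\Lambda<\infty$ by Lemma \ref{sign}.

\subsection{Growing solutions of the linear problem}

\begin{prop}\label{mode}
For each $\gamma\in[3\Lambda/4,\Lambda)$ there is a real solution $U^\star=(\eta^\star,p^\star)$ of $LU^\star=0$ on $\R$ with
\[
|\eta_3^\star(0)|_0=1,\qquad\norm{\chi_jU^\star}_{X^s}\ls e^{\gamma j}\quad(j\le2).
\]
The constant does not depend on $\gamma$.
\end{prop}

\begin{proof}
Let $L^0$ and $P_z^0$ be $L$ and $P_z$ with $g$ replaced by $0$. Their growth rate is zero, so Proposition \ref{res}(a) applies to $L^0$ for real $z\ge3\Lambda/4$. Let $U_{z,\xi}=(w,q)$ solve
\[
L^0(z,\xi)U_{z,\xi}=(0,g\jump\rho e_3,0),
\]
and put $k(z,\xi)=w_3(0)$. This function is continuous, and
\begin{equation}\label{disp}
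L(z,\xi)U_{z,\xi}=\big(0,\,g\jump\rho(1-k(z,\xi))e_3,\,0\big).
\end{equation}
For $\varphi\in V_\xi$ we have $P_z^0(w,\varphi)=g\jump\rho\overline{\varphi_3(0)}$. The Cauchy--Schwarz inequality therefore gives
\[
k(z,\xi)=\max_{0\ne\varphi\in V_\xi}\frac{g\jump\rho|\varphi_3(0)|^2}{P_z^0(\varphi)}.
\]
Thus $k$ is strictly decreasing in $z$, and $k\le1$ exactly when $P_z\ge0$ on $V_\xi$. By \eqref{korn}, $k\ls\br\xi^{-1}$.

It follows that $O=\{\xi\ne0:k(\gamma,\xi)>1\}$ is open, symmetric and bounded uniformly in $\gamma$. It is nonempty because $\gamma<\Lambda$. Since $k(\Lambda,\xi)\le1$, for $\xi\in O$ the equation $k(\lambda,\xi)=1$ has a unique root $\lambda(\xi)\in(\gamma,\Lambda]$. This root is continuous and even in $\xi$. Using the unitary Fourier transform in $x_*$, define
\[
U^\star(t,\xi)=|O|^{-1/2}\,\one_O(\xi)\,e^{\lambda(\xi)t}\,U_{\lambda(\xi),\xi}.
\]
By \eqref{disp}, $LU^\star=0$. The solution is real, since $U_{z,-\xi}=\overline{U_{z,\xi}}$. We have $|\eta^\star_3(0)|_0=1$ because $k=1$ at the root. Finally, Proposition \ref{res} bounds $U_{\lambda(\xi),\xi}$ in $X^s(0,\xi)$ uniformly on $O$, which gives the estimate.
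\end{proof}

\subsection{Solutions issuing from $t=-\infty$}

\begin{proof}[Proof of Theorem \ref{inst}]
Take $\gamma$ and $U^\star$ as in Proposition \ref{mode}. No constant below depends on $\gamma$. For small $\theta>0$ we solve
\begin{equation}\label{LP}
V=-\sum_{i\le1}L^{-1}\big(\chi_iG(\theta U^\star+V)\big)
\end{equation}
in the ball
\[
\norm V_*:=\sup_{j\in\mathbb Z}e^{-3\Lambda j/2}\norm{\chi_jV}_{X^s}\le\theta .
\]
On this ball,
\begin{equation}\label{size}
\norm{\chi_j(\theta U^\star+V)}_{X^s}\ls\theta e^{\gamma j}\ls\theta e^{3\Lambda j/4}\qquad(j\le2).
\end{equation}
So for $i\le1$ and $V,V'$ in the ball, Lemma \ref{tame} gives
\begin{align*}
\norm{\chi_iG(\theta U^\star+V)}_{Y^s}&\ls\theta^2e^{3\Lambda i/2},\\
\norm{\chi_i\big(G(\theta U^\star+V)-G(\theta U^\star+V')\big)}_{Y^s}&\ls\theta e^{3\Lambda i/2}\norm{V-V'}_*.
\end{align*}
Apply \eqref{grow} with the rate $5\Lambda/4$, and note that
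\[
\sum_{i\le j+1}e^{5\Lambda(j-i)/4}e^{3\Lambda i/2}\ls e^{3\Lambda j/2}.
\]
Thus the right-hand side of \eqref{LP} has norm $O(\theta^2)$ and Lipschitz constant $O(\theta)$. For a sufficiently small $\theta=\theta_0$, independent of $\gamma$, there is a fixed point $V$, and $\norm V_*\ls\theta_0^2$.

Since $\sum_{i\le1}\chi_i=1$ for $t\le1$, the function $U=\theta_0U^\star+V$ satisfies $\M(U)=0$ for $t<1$. Decreasing $\theta_0$ if necessary, we have
\[
|\eta_3(0)|_0\ge\theta_0-C\theta_0^2\ge\theta_0/2 .
\]
By \eqref{size} and Lemma \ref{sup},
\[
(\E_{2N}+\F_{2N})(t)\ls\theta_0^2e^{2\gamma t}\qquad(t\le0).
\]

Given $\iota<\theta_0$, choose $\gamma=\Lambda-\min(\Lambda/4,\,1/T^\iota)$. Then
\[
\theta_0e^{-\gamma T^\iota}\le e\,\theta_0e^{-\Lambda T^\iota}=e\,\iota .
\]
The translate $U(\cdot-T^\iota)$ is the required solution.
\end{proof}

\appendix

\section{Analytic tools}

\subsection{Parabolic Sobolev spaces}

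\begin{lem}\label{K}
The following hold over $\Omega_\pm$ and over $\Sigma$, with bounds on the norms.
\begin{enumerate}
\item For $r\ge1$, spatial derivatives map $K^r$ to $K^{r-1}$, and traces on horizontal planes map $K^r$ to $K^{r-1/2}$. The operator $\dt^j$ maps $K^r$ to $K^{r-2j}$ if $r\ge2j$, and to $C_b(\R;H^{r-2j-1})$ if $r>2j+1$.
\item If $\mathcal Z$ is $K^r$ or $H^rL^2$, with $r\ge0$, then
\[
\norm{vw}_{\mathcal Z}\ls\norm v_{\mathcal Z}\norm w_{K^3}+\norm v_{K^3}\norm w_{\mathcal Z}.
\]
In particular $K^r$ is an algebra for $r\ge3$.
\item Let $\mathcal H$ be a Hilbert space, and let $a\ge0$ with $a-\frac12\notin\mathbb Z$. If $v\in H^a(\R;\mathcal H)$ and $\dt^jv(0)=0$ for all $j<a-\frac12$, then $\one_\pm v\in H^a(\R;\mathcal H)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (3) are classical; see \cite[Ch.~4, \S2]{LM} and \cite[Ch.~1, \S11]{LM}. For (2), extend in $x_3$ to the whole space. The norm of $\mathcal Z$ is then given by a Fourier weight $\varpi$ with $\varpi(\zeta+\zeta')\ls\varpi(\zeta)+\varpi(\zeta')$. Also $\norm{\hat w}_{L^1}\ls\norm w_{K^3}$, because $(1+|\tau|+|k|^2)^{-3}$ is integrable over $\R\times\R^d$ for $d\le3$. Now apply Young's inequality.
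\end{proof}

By part (3) and duality, the indicator of a half-space is a multiplier on $H^{\pm1/4}(\R^3)$. So elements of these spaces can be restricted to $\Omega_\pm$, glued along $\Sigma$, and reflected in the walls. Set
\[
W=H^{3/8}\big(\R;H^{1/4}(\Omega)\big)\cap H^{5/8}\big(\R;H^{-1/4}(\Omega)\big).
\]

\begin{lem}\label{Wlem}
If $v\in W$ and $v(0)=0$, then $\one_+v\in H^{1/2}L^2$. The space $W$ contains $K^2$ and the first spatial derivatives of elements of $K^2$. It is preserved by $\Q$. It is also preserved by multiplication by any $a$ such that $a,\nabla a,\dt a,\nabla\dt a$ are bounded in each fluid.
\end{lem}

\begin{proof}
By Lemma \ref{K}(3), $\one_+v\in W$. The inequality $\norm v_0^2\ls\norm v_{1/4}\norm v_{-1/4}$, applied at each time frequency, shows that $W\subset H^{1/2}L^2$. After extension to $\R^3$, elements of $K^2$ and their first spatial derivatives lie in $H^b(\R;H^{1-2b})$ for $0\le b\le1$. Take $b=3/8$ and $b=5/8$.

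If $v_*$ is reflected evenly in the walls and $v_3$ oddly, then $\Q$ becomes the Fourier multiplier $k\otimes k/|k|^2$ on $\R^2\times\mathbb T$. So $\Q$ is bounded on $H^{\pm1/4}$. Finally, multiplication by $a(t)$ is a bounded Lipschitz family of operators on $H^{\pm1/4}$.
\end{proof}

\subsection{Lemmas related to the pressure}
The first lemma is stated at a fixed frequency, in the notation of Section \ref{s:lin}.

\begin{lem}\label{lift}
For $\phi\in L^2(\I)$ there is $w\in H_0^1(\I)$ with $\dv w=\phi$ and $\norm w_{(1)}\ls\norm\phi+\omega\norm\phi_-$.
\end{lem}

\begin{proof}
Solve $q''-|\xi|^2q=\phi$ with $q'=0$ at both ends of $\I$. Then $\norm{\nabla q}=\norm\phi_-$ and
\[
\norm{q''}^2+2|\xi|^2\norm{q'}^2+|\xi|^4\norm q^2=\norm\phi^2.
\]
So $\nabla q$ has the required divergence and bound. At $x_3=-m$ its value is $(b,0)$, where $|b|\ls\omega^{-1/2}\norm{\nabla q}_{(1)}$. Put $y=x_3+m$ and $\theta=y\,\psi_1(\omega y)$, where $\psi_1$ is a cutoff that equals $1$ near $0$ and is supported in $|y|<m$. The field $(b\theta',-i\xi\cdot b\,\theta)$ is divergence free and has the same value at $x_3=-m$. Its norm $\norm\cdot_{(1)}$ is $O(\omega^{1/2}|b|)$. Subtract it from $\nabla q$, and do the same at $x_3=\ell$.
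\end{proof}

\begin{lem}\label{helm}
If $\norm{\A-I}_{L^\infty}\le1/2$, then
\[
\norm v_0+\norm{\nabla\pi}_0\ls\norm{\rho v+\A\nabla\pi}_0+\norm{\Q(\A^Tv)}_0+|\jump\pi|_{1/2}.
\]
\end{lem}

\begin{proof}
After subtracting from $\pi_+$ an $H^1(\Omega_+)$ extension of $\jump\pi$, we may assume that $\jump\pi=0$. Put $R=\rho v+\A\nabla\pi$. Then $\norm{\nabla\pi}_0\ls\norm R_0+\norm v_0$, and
\[
\int_\Omega\rho|v|^2=\int_\Omega R\cdot v-\int_\Omega\nabla\pi\cdot\Q(\A^Tv).
\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
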